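\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\sm}{\setminus}

\title{A Sharp Threshold for the Factor Two\\ Beyond Uncrossable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primal-dual algorithm of Williamson, Goemans, Mihail and Vazirani covers any uncrossable family at no more than twice the optimum of the cut relaxation. Bansal, Cheriyan, Grout and Ibrahimpur extended it to the small cuts of a graph, with ratio $16$. The ratio has since come down to $4.542$, which raises the question of whether the factor two survives.

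Our main result determines exactly how far it does. Let $g$ be a symmetric submodular function whose nontrivial values are at least $\mu\ge0$. Let $\lp(\lambda)$ be the optimum of the cut relaxation for covering the sets of value less than $\lambda$. For $\mu<\tau\le\lambda$, the sets of value less than $\tau$ can always be covered at cost $2\,\lp(\lambda)$ if and only if
\[
\tau\le\max\{2\lambda/3,\ (\lambda+\mu)/2\}.
\]
Up to this threshold, a new primal-dual algorithm finds such a cover together with a laminar dual certificate. We give three applications.

(1) The cut relaxation for augmenting small cuts has integrality gap at least $136/67>2$. Relaxing the capacity threshold to $2\lambda/3$ restores the factor two, and no milder relaxation does.

(2) For the cuts of size $\mu$ and $\mu+1$ in multigraphs of edge connectivity $\mu$, the gap is at most two exactly when $\mu$ is even.

(3) Above the threshold, no choice of dual growth rates lets the standard primal-dual analysis prove a ratio below four.
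\end{abstract}

\section{Introduction}

The factor two recurs throughout undirected network design. Agrawal, Klein and Ravi \cite{AKR} obtained it for Steiner forest, and Goemans and Williamson \cite{GW} for constrained forests. Williamson, Goemans, Mihail and Vazirani \cite{WGMV} (WGMV) obtained it for every \emph{uncrossable} family. In such a family, any two members $A,B$ have both $A\cap B$ and $A\cup B$, or both $A\sm B$ and $B\sm A$, as members. All three algorithms grow a laminar solution to the dual of the cut relaxation and pay at most twice its value. WGMV ended by asking whether their algorithm could be carried beyond uncrossable functions.

Bansal, Cheriyan, Grout and Ibrahimpur \cite{BCGI} showed that it can. Their central example is the family of cuts of capacity less than a given number, which underlies algorithms for capacitated and flexible network design \cite{BCGI,BCKS}. They proved the ratio $16$. Sharper analyses \cite{N24,Ban,N25,SBC5} led to the ratio $5$, which is tight for the WGMV algorithm \cite{Ntight}. Nutov and Koren \cite{NK} then reached $4.542$ by growing the dual variables at different rates.

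Each of these algorithms is measured against the cut relaxation. To our knowledge, the best lower bound on its integrality gap was the value two inherited from spanning trees. It was therefore possible that losing uncrossability costs nothing, and that this line of work would end at the original ratio of WGMV.

We show that it cannot, and we locate the exact point at which the factor two fails.

\subsection{The $f$-connectivity problem for small cuts}

An instance consists of a node set $V$, a set $L$ of \emph{links} on $V$ with costs $c\in\mathbb{Q}_{\ge0}^L$, and a symmetric submodular function $g:2^V\to\mathbb{Q}_{\ge0}$ given by an evaluation oracle. The cut functions of capacitated graphs and hypergraphs are examples. We call $g$ \emph{$\mu$-connected} if $g(S)\ge\mu$ whenever $\emptyset\ne S\subsetneq V$. Every $g$ is $0$-connected. For $t>0$, let
\[
\F_t:=\{S:\ \emptyset\ne S\subsetneq V,\ g(S)<t\}.
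\]
A link \emph{covers} $S$ if exactly one of its ends is in $S$. Covering all of $\F_t$ at minimum cost is the $f$-connectivity problem for the indicator function $f$ of $\F_t$. We write $\opt(t)$ for its optimum, and $\lp(t)$ for the optimum of the \emph{cut relaxation}
\[
\min\Bigl\{\,c^{\top}x\ :\ \sum_{e\in\delta_L(S)}x_e\ge1\ \text{ for all } S\in\F_t,\ \ x\ge0\Bigr\}.
\]
For a graph, this is the problem called AugSmallCuts in \cite{BCGI}, and Small Cuts Cover in later work.

We use two thresholds $\tau\le\lambda$. The solution has to cover $\F_\tau$, and its cost is compared with $\lp(\lambda)\le\opt(\lambda)$. The choice $\tau=\lambda$ is the exact problem. We always assume that $L$ covers $\F_\lambda$.

\subsection{Our main result}

\begin{theorem}\label{thm:main}
Let $0\le\mu<\tau\le\lambda$ be rational, and put
\[
\tau^*:=\max\{2\lambda/3,\ (\lambda+\mu)/2\}.
\]
\begin{enumerate}
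\item[(i)] Suppose that $\tau\le\tau^*$. For every instance with $\mu$-connected $g$, a polynomial-time primal-dual algorithm finds a cover $F'$ of $\F_\tau$ and a feasible dual solution $y$ for $\lp(\lambda)$. The support of $y$ is laminar, and
\[
c(F')\le2\sum_S y_S\le2\,\lp(\lambda).
\]
\item[(ii)] Suppose that $\tau>\tau^*$. For every $\varepsilon>0$ there is an instance, in which $g$ is the $\mu$-connected cut function of a capacitated graph, such that
\[
\opt(\tau)\ge\bigl(\tfrac{136}{67}-\varepsilon\bigr)\lp(\lambda)\qquad\text{and}\qquad\lp(\lambda)>0.
\]
\end{enumerate}
\end{theorem}

The constant in (i) cannot be lowered. Take an $n$-cycle with edge capacities $\mu/2$, and a unit-cost link parallel to each edge. Then $\lp(\lambda)\le n/2$ and $\opt(\tau)\ge n-1$. Part (i) includes the classical ratio two for increasing edge connectivity by one: take integer capacities, $\lambda=\mu+1$ and $\tau=\mu+\frac12$.

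The difficulty with small cuts is that a minimal violated set may be crossed by other violated sets. Our algorithm therefore does not grow the minimal violated sets. It grows \emph{blocks}, the maximal node sets that no violated set splits. A block cannot be crossed, but it need not be violated, and its value can be large. The key lemma says that if $\tau\le\tau^*$, then every violated set contains a block of value less than $\lambda$. Such a block is a legitimate dual variable for $\lp(\lambda)$.

For (ii), we build a path whose internal links cost about twice their fractional price when the path is bypassed by an outside link, and strictly more when it is not. The fractional solution needs the bypass only to the extent $7/12$. Joining three such paths by a triangle of bypass links pushes the ratio above two.

\subsection{Application 1: Augmenting a Family of Small Cuts}

\begin{theorem}\label{thm:small}
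The cut relaxation of AugSmallCuts has integrality gap at least $136/67$, even when the graph is a tree with capacities $1$ and $2$ and $\lambda=3$. For every instance, $\F_{2\lambda/3}$ can be covered in polynomial time at cost at most $2\,\lp(\lambda)$, and $\F_{5\lambda/6}$ at cost at most $4\,\lp(\lambda)$.
\end{theorem}

Hence no rounding or primal-dual algorithm that is measured against the cut relaxation achieves ratio two for small cuts. The same then holds for the larger classes that contain them: the pliable functions with property $(\gamma)$ of \cite{BCGI}, and the strongly pliable families of \cite{NK}.

We do not improve the ratio $4.542$ for the exact problem. Whether that problem has a $2$-approximation based on a stronger lower bound remains open.

\subsection{Application 2: Cuts Within One of the Minimum}

In \cite{BCGI}, the analysis of $(p,2)$-flexible graph connectivity splits according to the parity of $p$, and uncrossability fails only for odd $p$. Nutov \cite{N23} also obtains different ratios for the two parities. For near-minimum cuts, the parity shows up in the integrality gap itself.

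\begin{theorem}\label{thm:parity}
Fix an integer $\mu\ge1$. Consider covering the cuts of size at most $\mu+1$ in multigraphs of edge connectivity $\mu$. The integrality gap of the cut relaxation is at most $2$ if $\mu$ is even, and at least $136/67$ if $\mu$ is odd.
\end{theorem}

The even case is known. The odd case is new.

\subsection{Application 3: Nonuniform Growth Rates}

Suppose that a primal-dual algorithm raises each dual variable $y_S$ at some rate $\rho_S$. The standard analysis proves a ratio $\alpha$ by showing that
\begin{equation}\label{eq:rates}
\sum_S\rho_S\,d_I(S)\le\alpha\sum_S\rho_S
\end{equation}
for every inclusion-wise minimal cover $I$ of the violated sets. Here $d_I(S)$ counts the links of $I$ that cover $S$. For $\tau\le\tau^*$ we prove \eqref{eq:rates} with $\alpha=2$. Nutov and Koren \cite{NK} leave open how much better rates can achieve for the exact problem. The next theorem shows that the best $\alpha$ at least doubles as soon as $\tau$ passes $\tau^*$. It allows positive rates on all small cuts, minimal or not.

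\begin{theorem}\label{thm:rates}
Let $0\le\mu<\tau\le\lambda$ be rational with $\tau>\tau^*$, and let $\varepsilon>0$. There are a $\mu$-connected capacitated graph and a set of links with the following property. For every $\rho:\F_\lambda\to\mathbb{R}_{\ge0}$, some inclusion-wise minimal cover $I$ of $\F_\tau$ satisfies
\[
\sum_S\rho_S\,d_I(S)\ge(4-\varepsilon)\sum_S\rho_S.
\]
\end{theorem}

\subsection{Related work}

Nutov \cite{Nsemi} extended the ratio two in a different direction, to semi-uncrossable families. Jain \cite{Jain} proved the ratio two for weakly supermodular functions by iterative rounding. Simmons, Bansal and Cheriyan \cite{SBCbad} showed that the extreme-point property behind Jain's method fails for small cuts. Their example and the tight examples in \cite{N25,Ntight,NK} are obstacles to particular algorithms, whereas Theorem~\ref{thm:main}(ii) concerns the relaxation.

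We borrow several ingredients. The count on the witness tree is that of WGMV. Laminar witness families beyond the uncrossable case were first constructed in \cite{BCGI}; we include a short proof for our setting. Claim~\ref{clm:leaves} uses the uncrossing argument of Gomory and Hu \cite{GH}. Chains of cuts that cross minimal violated sets also drive the examples in \cite{SBCbad,N25,Ntight}. Our triangle of bypass links is the usual example of a $4/3$ gap for tree augmentation; see \cite{CKKK} for that relaxation.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. For $F\subseteq L$, let $\delta_F(S)$ be the set of links of $F$ that cover $S$, and let $d_F(S)=|\delta_F(S)|$. Two sets \emph{overlap} if they intersect and neither contains the other. They \emph{cross} if, in addition, their union is not $V$. A family is \emph{laminar} if no two of its members overlap. A set \emph{separates} two nodes if it contains exactly one of them.

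\subsection{Symmetric submodular functions}

A function $g$ is symmetric if $g(S)=g(V\sm S)$ for all $S$, and submodular if it satisfies \eqref{eq:sub} below. Applying \eqref{eq:sub} to $A$ and $V\sm B$ gives \eqref{eq:posi}.

\begin{fact}
If $g$ is symmetric and submodular, then for all $A,B\subseteq V$,
\begin{align}
g(A\cap B)+g(A\cup B)&\le g(A)+g(B),\label{eq:sub}\\
g(A\sm B)+g(B\sm A)&\le g(A)+g(B).\label{eq:posi}
\end{align}
\end{fact}

The dual of the cut relaxation at threshold $\lambda$ is
\[
\max\Bigl\{\sum_{S\in\F_\lambda}y_S\ :\ \sum_{S:\,e\in\delta_L(S)}y_S\le c_e\ \text{ for all } e\in L,\ \ y\ge0\Bigr\}.
\]
A link is \emph{tight} if its constraint holds with equality.

\subsection{Violated sets and blocks}

Fix $F\subseteq L$. A set $S$ is \emph{closed} if $\delta_F(S)=\emptyset$. The closed sets are the unions of components of $(V,F)$, so unions, intersections and complements of closed sets are closed. A closed member of $\F_\tau$ is \emph{violated}. The complement of a violated set is violated.

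Call two nodes equivalent if no violated set separates them. The equivalence classes are the \emph{blocks} of $F$. A block is \emph{active} if it belongs to $\F_\lambda$. The following is immediate from the definitions.

\begin{fact}\label{fact:blocks}
Every violated set is a union of blocks. Each link of $F$ has both ends in one block. When links are added to $F$, blocks may merge but never split.
\end{fact}

To decide whether $u$ and $v$ are equivalent, we minimize $g$ over the closed sets that contain $u$ and avoid $v$. This is submodular function minimization, with the components of $(V,F)$ as the ground set, and it takes polynomial time \cite{Sch}. For a graph, one Gomory--Hu tree of the graph with $F$ contracted gives all the blocks.

\section{A Primal-Dual Algorithm That Grows Blocks}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}(i). Throughout, $g$ is $\mu$-connected and $\tau\le\tau^*$. The algorithm starts with $F=\emptyset$ and $y=0$, and it has two stages.

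\begin{enumerate}
\item While a violated set exists, compute the collection $\A$ of active blocks of $F$. Raise $y_X$ uniformly for all $X\in\A$, possibly by zero, until a link that covers a member of $\A$ is tight. Add one such link to $F$.
\item Set $F':=F$, and examine the links in the reverse of the order in which they were added. Delete a link from $F'$ whenever the remaining links still cover $\F_\tau$. Return $F'$.
\end{enumerate}

The analysis rests on the following lemma. It is the only place where the value of $\tau^*$ is used.

\begin{lemma}\label{lem:block}
For every $F\subseteq L$, every violated set contains an active block.
\end{lemma}

\begin{proof}
It suffices to treat an inclusion-wise minimal violated set $C$. If $C$ is a block, then it is active, because $g(C)<\tau\le\lambda$. So assume that $C$ consists of at least two blocks.

\begin{claim}\label{clm:leaves}
There are distinct blocks $X,Y\subseteq C$ and violated sets $A,B$ such that $A\cap C=X$ and $B\cap C=Y$.
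\end{claim}

To prove the claim, define for each closed $Z\subseteq C$
\[
h(Z):=\min\{g(Z\cup U):\ U\subseteq V\sm C,\ U\text{ closed}\}.
\]
Taking complements shows that $h(Z)=h(C\sm Z)$. Applying \eqref{eq:sub} to two minimizers shows that $h$ is submodular. Thus $h$ satisfies \eqref{eq:sub} and \eqref{eq:posi} on the closed subsets of $C$. A closed set $Z$ with $\emptyset\ne Z\subsetneq C$ has $h(Z)<\tau$ if and only if it is the intersection of $C$ with a violated set. In that case $Z$ is a union of blocks.

Let $\M$ be the family of closed sets $Z\subseteq C$ with the following two properties:
\begin{itemize}
\item $h(Z)<\tau$;
\item for some $s\in Z$ and $t\in C\sm Z$, the set $Z$ minimizes $h$ among the closed subsets of $C$ that separate $s$ and $t$.
\end{itemize}
Since $C$ contains two inequivalent nodes, $\M$ has a member $Z_0$. Then $C\sm Z_0\in\M$ as well. Choose inclusion-wise minimal members $X\subseteq Z_0$ and $Y\subseteq C\sm Z_0$ of $\M$. We show that $X$ is a single block. The same argument applies to $Y$, and the claim follows.

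Let $s\in X$ and $t\in C\sm X$ be the nodes that certify $X\in\M$. Suppose that $u,v\in X$ are inequivalent. Let $W$ minimize $h$ among the closed subsets of $C$ that separate $u$ and $v$. Then $h(W)<\tau$. Replacing $W$ by $C\sm W$ if necessary, we may assume that $s\in W$.
\begin{itemize}
\item If $t\notin W$, then $X\cup W$ separates $s$ and $t$, so $h(X\cup W)\ge h(X)$. By \eqref{eq:sub}, $h(X\cap W)\le h(W)$.
\item If $t\in W$, then $W\sm X$ separates $s$ and $t$, so $h(W\sm X)\ge h(X)$. By \eqref{eq:posi}, $h(X\sm W)\le h(W)$.
\end{itemize}
Both $X\cap W$ and $X\sm W$ separate $u$ and $v$, and both are proper subsets of $X$. So one of them belongs to $\M$, which contradicts the minimality of $X$. This proves the claim.

\medskip
Take $X,Y,A,B$ as in the claim. There are two cases, one for each term in the definition of $\tau^*$.

\emph{Case 1: $\tau\le2\lambda/3$.} Put $A':=A\sm B$ and $B':=B\sm A$. These sets are disjoint. Since $X$ and $Y$ are disjoint, we still have $A'\cap C=X$ and $B'\cap C=Y$. Hence $B'\cap(A'\cup C)=Y$. Two applications of \eqref{eq:sub} give
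\begin{align*}
g(X)+g(A'\cup C)&\le g(A')+g(C),\\
g(Y)+g(A'\cup B'\cup C)&\le g(B')+g(A'\cup C).
\end{align*}
Add these inequalities, and use $g\ge0$ and \eqref{eq:posi}. We obtain
\[
g(X)+g(Y)\le g(A)+g(B)+g(C)<3\tau\le2\lambda.
\]
Thus $X$ or $Y$ is active.

\emph{Case 2: $\tau\le(\lambda+\mu)/2$.} We have $A\cup C\ne V$. Otherwise the violated set $V\sm A=C\sm X$ would be a proper subset of $C$. Therefore $g(A\cup C)\ge\mu$, and \eqref{eq:sub} gives
\[
g(X)\le g(A)+g(C)-g(A\cup C)<2\tau-\mu\le\lambda.
\]
Thus $X$ is active.
\end{proof}

By Lemma~\ref{lem:block}, $\A$ is nonempty in every iteration. Since $L$ covers $\F_\lambda$, some link eventually becomes tight. The added link joins two different blocks, which then merge. So there are at most $|V|-1$ iterations. The vector $y$ remains dual feasible, and its support is laminar by Fact~\ref{fact:blocks}.

Now fix an iteration. Let $F$ be the set of links at its start, let $\A$ be the collection of active blocks, and put $I:=F'\sm F$. The set $I$ is nonempty, because $F$ does not cover $\F_\tau$. The words \emph{violated} and \emph{block} refer to this $F$.

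\begin{lemma}\label{lem:witness}
There is a laminar family $\{S_e:e\in I\}$ of violated sets such that $\delta_I(S_e)=\{e\}$ for each $e\in I$.
\end{lemma}

\begin{proof}
Fix a node $r$. Call $S\subseteq V\sm\{r\}$ a \emph{candidate} for $e\in I$ if $\delta_{F\cup I}(S)=\{e\}$. When the second stage examined $e$, all of $F\cup I$ was still present, and $e$ was kept. So some member of $\F_\tau$ is covered by $e$ and by no other link of $F\cup I$. This set or its complement is a candidate for $e$.

Among the candidates for $e$, choose $S_e$ to minimize $g$ and, subject to that, to minimize its cardinality. Then $g(S_e)<\tau$, so $S_e$ is violated.

Suppose that $A=S_e$ and $B=S_f$ overlap. The only links of $F\cup I$ that join two different sets among $A\cap B$, $A\sm B$, $B\sm A$ and $V\sm(A\cup B)$ are $e$ and $f$. The ends of $e$ are both inside $B$ or both outside $B$, and the same holds for $f$ and $A$. In each of the four cases we obtain new candidates.
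\[
\begin{array}{ll|cc}
& & \text{candidate for } e & \text{candidate for } f\\ \hline
e \text{ outside } B, & f \text{ outside } A & A\sm B & B\sm A\\
e \text{ inside } B, & f \text{ inside } A & B\sm A & A\sm B\\
e \text{ inside } B, & f \text{ outside } A & A\cap B & A\cup B\\
e \text{ outside } B, & f \text{ inside } A & A\cup B & A\cap B
\end{array}
\]
By \eqref{eq:sub} or \eqref{eq:posi}, the values of the new candidates sum to at most $g(A)+g(B)$. Hence each new candidate also minimizes $g$ for its link. In the first two rows, their total cardinality is less than $|A|+|B|$. In the last two rows, $A\cap B$ is a proper subset of the set that it replaces. Each case contradicts the choice of $S_e$ or of $S_f$.
\end{proof}

\begin{lemma}\label{lem:count}
$\sum_{X\in\A}d_{F'}(X)\le2|\A|-2$.
\end{lemma}

\begin{proof}
No link of $F$ covers a block, so $d_{F'}(X)=d_I(X)$ for each $X\in\A$.

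Let $\T$ be the tree that represents the laminar family $\{S_e:e\in I\}\cup\{V\}$. The \emph{bag} of a set in $\T$ consists of its nodes that lie in none of its children. The bags are disjoint, and each is a union of blocks. A link $e\in I$ covers $S_e$ and no other set of $\T$. So it joins the bag of $S_e$ to the bag of the parent of $S_e$.

Mark a vertex of $\T$ if its bag contains an active block, and let $k\le|\A|$ be the number of marked vertices. Then $\sum_{X\in\A}d_I(X)$ is at most the sum of the degrees of the marked vertices.

Consider a vertex of degree one. Its bag is a set $S_e$ or, if the vertex is the root, the complement of a set $S_e$. In both cases the bag is violated, so the vertex is marked by Lemma~\ref{lem:block}. Thus every unmarked vertex has degree at least two. If $\T$ has $\nu$ vertices, then the degrees of the marked vertices sum to at most
\[
2(\nu-1)-2(\nu-k)=2k-2. \qedhere
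\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The set $F'$ covers $\F_\tau$, and all its links are tight. Suppose that iteration $i$ raises the variables of the blocks in $\A_i$ by $\varepsilon_i$. By Lemma~\ref{lem:count} and weak duality,
\[
c(F')=\sum_S y_S\,d_{F'}(S)=\sum_i\varepsilon_i\sum_{X\in\A_i}d_{F'}(X)\le2\sum_i\varepsilon_i|\A_i|=2\sum_S y_S\le2\,\lp(\lambda).\qedhere
\]
\end{proof}

\section{The Factor Two Fails Above the Threshold}\label{sec:gap}

In this section we prove Theorem~\ref{thm:main}(ii).

\subsection{Spiders}

A \emph{spider} is a tree $H$ formed by paths, called \emph{legs}, that share one end $r$ and are otherwise disjoint. Each edge is either \emph{light}, with capacity $1$, or \emph{heavy}, with capacity $2$. Let $g_H$ be the cut function of $H$. A link \emph{spans} the edges on the path of $H$ between its ends.

Every nonempty set $D$ of edges of $H$ is the edge set of exactly one cut. A link covers this cut if and only if it spans an odd number of edges of $D$. The cuts of capacity less than $3$ are those in which $D$ is a single edge or a pair of light edges. We call a cut \emph{local} if $D$ is a single edge or a pair of light edges on the same leg.

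The next lemma transfers a spider to any choice of parameters above the threshold.

\begin{lemma}\label{lem:transfer}
Let $0\le\mu<\tau\le\lambda$ with $\tau>\tau^*$, and let $H$ be a spider. There is a capacitated graph on $V(H)$ whose cut function $g$ has the following properties:
\begin{enumerate}
\item[(a)] $g$ is $\mu$-connected;
\item[(b)] every $S\in\F_\lambda$ has $g_H(S)<3$;
\item[(c)] every local cut of $H$ belongs to $\F_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu':=\max\{\mu,\lambda/3\}$, so that $\tau^*=(\lambda+\mu')/2$. Define $\sigma>0$ and $m\ge1$ by
\[
\sigma(2m-1)=\mu',\qquad\sigma(2m+1)=\lambda.
\]
Then $2m\sigma=\tau^*$. Obtain $H^+$ from $H$ by joining the far end of each leg to $r$. Let $d^+(S)$ be the number of edges of $H^+$ in the cut of $S$. Since $H^+$ is a union of cycles through $r$, we have $d^+\ge2$ on all nontrivial cuts, with equality on the local cuts. Set
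\[
g:=\sigma\bigl(g_H+(m-1)\,d^+\bigr).
\]
Every nontrivial $S$ satisfies $g(S)\ge\sigma(g_H(S)+2m-2)$. As $g_H(S)\ge1$, this gives (a). If $g_H(S)\ge3$, it gives $g(S)\ge\lambda$, which proves (b). A local cut has $g(S)\le\sigma(2+2m-2)=\tau^*<\tau$, which proves (c).
\end{proof}

\subsection{The instance}

Fix an integer $N\ge2$. The spider has three identical legs, with far ends $t_1,t_2,t_3$. We describe one leg, with far end $t$.

Its inner nodes are the pairs $(j,i)$ with $j\in[N-1]$ and $0\le i\le6$, in lexicographic order along the path. For every $i$, we let $(0,i)$ stand for $r$ and $(N,i)$ stand for $t$. The edges are as follows.
\begin{itemize}
\item For $j\in[N-1]$ and $i\in[6]$, the heavy edge $h_{j,i}$ joins $(j,i-1)$ to $(j,i)$.
\item For $j\in[N]$, the light edge $\ell_j$ joins $(j-1,6)$ to $(j,0)$.
\end{itemize}
There are two kinds of links.
\begin{itemize}
\item On each leg, for $j\in[N]$ and $i\in[6]$, the \emph{inner link} $e_{j,i}$ joins $(j-1,i)$ to $(j,i-1)$. Its cost is $1$.
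\item The three \emph{outer links} are $t_1t_2$, $t_2t_3$ and $t_1t_3$. Each costs $(N-1)/5$.
\end{itemize}

\begin{fact}\label{fact:span}
Each inner link spans exactly one light edge and at most five heavy edges. Each light edge is spanned by exactly six inner links, and each heavy edge by exactly five.
\end{fact}

\begin{proof}
The link $e_{j,i}$ spans $\ell_j$, the edges $h_{j-1,i'}$ with $i'>i$, and the edges $h_{j,i'}$ with $i'<i$, as far as these edges exist. This is at most $(6-i)+(i-1)=5$ heavy edges. Conversely, $h_{j,i'}$ is spanned by the $6-i'$ links $e_{j,i}$ with $i>i'$, and by the $i'-1$ links $e_{j+1,i}$ with $i<i'$.
\end{proof}

\begin{lemma}\label{lem:frac}
There is a fractional cover of all cuts with $g_H<3$ whose cost is at most $67N/40$.
\end{lemma}

\begin{proof}
Give each inner link the value $1/12$ and each outer link the value $7/24$. Every edge of $H$ is spanned by two outer links, of total value $7/12$. By Fact~\ref{fact:span}, the cut of a single edge receives at least $5/12+7/12=1$. The cut of two light edges, on the same leg or on different legs, is covered by twelve inner links, of total value $1$. The cost is
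\[
3\cdot\frac{6N}{12}+3\cdot\frac{7}{24}\cdot\frac{N-1}{5}\le\frac{3N}{2}+\frac{7N}{40}=\frac{67N}{40}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:int}
Every set $J$ of links that covers all local cuts costs at least $17(N-1)/5$.
\end{lemma}

\begin{proof}
Consider one leg. An outer link spans all of its edges or none of them. So the cut of two light edges on this leg can be covered only by an inner link that spans one of the two. It follows that the inner links of $J$ span all but at most one of the $N$ light edges. Thus $J$ has at least $N-1$ inner links on this leg.

Call a leg \emph{exposed} if no outer link of $J$ meets its far end. On an exposed leg, each of the $6(N-1)$ heavy edges must be spanned by an inner link of $J$. By Fact~\ref{fact:span}, this takes at least $6(N-1)/5=(N-1)+(N-1)/5$ inner links.

Suppose that $J$ has $a$ outer links and leaves $b$ legs exposed. Then
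\[
c(J)\ge3(N-1)+(a+b)\,\frac{N-1}{5}.
\]
If $a=0$ then $b=3$, and if $a=1$ then $b=1$. So $a+b\ge2$ in all cases, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:transfer} to this spider, and keep the same links. By (b) and Lemma~\ref{lem:frac}, the instance is feasible and $\lp(\lambda)\le67N/40$. Also $\lp(\lambda)>0$, since $\F_\lambda$ is nonempty and all costs are positive. By (c) and Lemma~\ref{lem:int}, $\opt(\tau)\ge17(N-1)/5$. Hence
\[
\frac{\opt(\tau)}{\lp(\lambda)}\ge\frac{136}{67}\Bigl(1-\frac1N\Bigr).
\]
The right-hand side exceeds $2$ for $N\ge69$, and it tends to $136/67$.
\end{proof}

\section{Augmenting Small Cuts and Near-Minimum Cuts}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For the lower bound, use the spider of Section~\ref{sec:gap} itself with $\lambda=3$, and apply Lemmas~\ref{lem:frac} and~\ref{lem:int}.

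Theorem~\ref{thm:main}(i) with $\mu=0$ gives a cover $F_1$ of $\F_{2\lambda/3}$ of cost at most $2\,\lp(\lambda)$. If $F_1$ does not cover $\F_{5\lambda/6}$, contract the components of $(V,F_1)$. The function that $g$ induces on the components is symmetric, submodular and $(2\lambda/3)$-connected. Contraction only removes constraints, so it does not increase $\lp(\lambda)$. Apply Theorem~\ref{thm:main}(i) again, with $\mu=2\lambda/3$ and $\tau=(\lambda+\mu)/2=5\lambda/6$. This covers the remaining members of $\F_{5\lambda/6}$ at an additional cost of at most $2\,\lp(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Put $\tau=\lambda=\mu+2$.

Suppose that $\mu$ is odd. In Lemma~\ref{lem:transfer} we have $\mu'=\mu$, $\sigma=1$ and $m=(\mu+1)/2$. So the capacities are integers, and they define a multigraph. Its edge connectivity is exactly $\mu$, which is attained by the cut of a single light edge. The bound follows from the proof of Theorem~\ref{thm:main}(ii).

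Suppose that $\mu$ is even. We recall the parity argument (compare \cite{BCGI,N23}) showing that $\F_\lambda$ is uncrossable. The bound then follows from the theorem of WGMV.

Since $\F_\lambda$ is closed under complementation, only crossing pairs $A,B\in\F_\lambda$ need attention. Suppose that the condition fails for such a pair. Then one of $A\cap B$ and $V\sm(A\cup B)$ has value at least $\mu+2$, and so does one of $A\sm B$ and $B\sm A$. Call these two sets $P$ and $Q$. By \eqref{eq:sub}, \eqref{eq:posi} and $\mu$-connectivity, we must have
\[
g(P)=g(Q)=\mu+2\qquad\text{and}\qquad g(A)=g(B)=\mu+1.
\]
The sets $P$ and $Q$ are disjoint, and their union is $A$, $B$, or the complement of one of them. In a multigraph, $g(P\cup Q)\equiv g(P)+g(Q)\pmod 2$. So $\mu+1$ is even, a contradiction.
\end{proof}

\section{A Lower Bound for All Growth Rates}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
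Let $N\ge8$, and let $H$ be the path on the nodes $0,1,\dots,3N$, viewed as a spider with one leg. For $j\in[N]$, the edge $\ell_j$ between $3j-2$ and $3j-1$ is light. All other edges are heavy. Apply Lemma~\ref{lem:transfer}. With a single leg, every cut with $g_H<3$ is local. Hence $\F_\tau$ and $\F_\lambda$ both consist exactly of the local cuts.

The set of links is the union of
\begin{align*}
I_0&:=\bigl\{\{3j-3,\,3j-1\},\ \{3j-2,\,3j\}\ :\ j\in[N]\bigr\},\\
I_1&:=\bigl\{\{0,\,3j\}\ :\ j\in[N]\bigr\},\\
I_2&:=\bigl\{\{3j-3,\,3N\}\ :\ j\in[N]\bigr\}.
\end{align*}
We check that each of these three sets is an inclusion-wise minimal cover.

Each link of $I_0$ spans one light edge and one heavy edge. Each heavy edge is spanned by exactly one link of $I_0$, and each light edge by exactly two. So $I_0$ is a minimal cover, and it covers the cut of any two light edges four times.

In $I_1$, the link $\{0,3N\}$ spans every edge, and it is the only link that spans the last edge. For $j<j'$, the cut of $\ell_j$ and $\ell_{j'}$ is covered by $\{0,3j\}$. When $j'=j+1$, no other link of $I_1$ covers it. So $I_1$ is a minimal cover. By symmetry, so is $I_2$.

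An edge between the nodes $3j-3$ and $3j$ is spanned by $N-j+1$ links of $I_1$ and by $j$ links of $I_2$, which is $N+1$ in total. Put $\eta:=8/(N+1)$. Choose $I=I_0$ with probability $1-\eta$, and choose each of $I_1$ and $I_2$ with probability $\eta/2$. Then
\[
\mathbb{E}[d_I(S)]\ \ge\
\begin{cases}
\eta(N+1)/2=4 & \text{if $S$ is the cut of a single edge},\\
4(1-\eta) & \text{if $S$ is the cut of two light edges}.
\end{cases}
\]
Multiply by $\rho_S$ and sum over $S\in\F_\lambda$. It follows that one of $I_0,I_1,I_2$ satisfies
\[
\sum_S\rho_S\,d_I(S)\ge4(1-\eta)\sum_S\rho_S.
\]
Taking $N\ge32/\varepsilon$ completes the proof.
\end{proof}

\end{document}
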